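\documentclass[12pt,fleqn]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{The circular flow numbers of regular class 1 and class 2 graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
{\small Steffen characterized the $(2t+1)$-regular graphs with circular flow number at most $2+\frac{2}{2t-1}$, and all of them are class 1.
We determine which larger numbers occur for class 1 graphs, up to an interval of length $O(t^{-9/4})$, and we show that these numbers
occur for class 2 graphs as well. This solves a problem of Steffen. It also refutes his conjectured bound $2+\frac{2}{t}$ for class 1 graphs
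for every $t \notin \{1,2,4\}$. Together with a recent upper bound it shows that the optimal bound is $2+\frac{2}{t}+\frac{1+o(1)}{t^2}$.
We also settle one of the remaining cases of Jaeger's circular flow conjecture by constructing a 17-edge-connected graph
without a modulo 9-orientation.}
\end{abstract}

\section{Introduction}

Graphs are finite and may have parallel edges. Loops that arise from identifying vertices are deleted.
We write $d_G(v)$ for the degree of a vertex $v$, and $\partial_G(X)$ for the set of edges between $X$ and $V(G)-X$.
A graph is class 1 if its edge-chromatic number $\chi'(G)$ equals its maximum degree, and class 2 otherwise.
A $(2t+1)$-graph is a $(2t+1)$-regular graph in which every odd edge-cut has at least $2t+1$ edges.
Every $(2t+1)$-regular class 1 graph is a $(2t+1)$-graph.

A nowhere-zero $r$-flow consists of an orientation and of real edge values in $[1,r-1]$ such that inflow equals outflow at each vertex.
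For a bridgeless graph $G$, the least $r \geq 2$ for which such a flow exists is the circular flow number $F_c(G)$.
It is rational, and $G$ has an integer nowhere-zero $\lceil F_c(G) \rceil$-flow \cite{GTZ}.

By classical results of Tutte, a cubic graph is class 1 precisely when its circular flow number is 3 or 4.
Steffen extended the description of these two smallest values to all odd degrees.

\begin{theorem}[\cite{Steffen_2001,Steffen_2015}] \label{Steffen}
Let $G$ be a bridgeless $(2t+1)$-regular graph. If $G$ is bipartite, then $F_c(G) = 2+\frac{1}{t}$. Otherwise
$F_c(G) \geq 2+\frac{2}{2t-1}$, with equality if and only if deleting some 1-factor makes $G$ bipartite.
In particular, $F_c(G) \leq 2+\frac{2}{2t-1}$ implies that $G$ is class 1.
\end{theorem}

We study the relation between flow number and class above this threshold. We will use the following two results.

\begin{theorem}[Pan and Zhu \cite{Pan_Zhu}] \label{PZ}
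Every rational number in $[2,5]$ is the circular flow number of a graph.
\end{theorem}

\begin{theorem}[Mattiolo and Steffen \cite{MS}] \label{MS}
For every $t \geq 1$, the infimum of $F_c(G)$ over all bridgeless $(2t+1)$-regular class 2 graphs $G$ is $2+\frac{2}{2t-1}$.
\end{theorem}

Schubert and Steffen \cite{SS} realized every rational number in $[2+\frac{2}{2t-1},5]$ by a $(2t+1)$-regular graph, without prescribing its class.
For $t=1$, every rational number between 4 and 5 is realized by a snark \cite{LS}.
For larger $t$, Steffen posed the following problem and conjecture. The number $2+\frac{2}{t}$ is the circular flow number of $K_{2t+2}$.

\begin{problem}[\cite{Steffen_2015}] \label{problem}
Let $t \geq 2$. Is every rational number in $(2+\frac{2}{2t-1}, 2+\frac{2}{t}]$ the circular flow number both of a
$(2t+1)$-regular class 1 graph and of a $(2t+1)$-regular class 2 graph?
\end{problem}

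\begin{conjecture}[\cite{Steffen_2015}] \label{conj}
Every $(2t+1)$-regular class 1 graph $G$ satisfies $F_c(G) \leq 2+\frac{2}{t}$.
\end{conjecture}

Starting from the counterexamples of Han, Li, Wu and Zhang \cite{HLWZ} to Jaeger's circular flow conjecture,
Mattiolo and Steffen \cite{MS} disproved Conjecture \ref{conj} for $t = 6, 10, 14, \dots$.
Li, Li and Wang \cite{LLW} disproved it for $t \in \{6,8,10\}$ and all $t \geq 12$.
The best known upper bound is due to Naserasr, who builds on work of Jafari \cite{Jafari}.
The following is a special case of Theorem 1 of his preprint.

\begin{theorem}[\cite{Naserasr}] \label{upper}
Every $(2t+1)$-graph $G$ satisfies $F_c(G) < 2+\frac{2}{t-1/2}$.
\end{theorem}

To state our main result, put
\[ \varepsilon_t = \max \left\{ \frac{t-2\lceil t/3 \rceil}{t+1},\ \frac{1}{2} - \frac{2}{t^{1/4}} \right\} \qquad (t \geq 2). \]
Then $\varepsilon_2 = \varepsilon_4 = 0$, we have $0 < \varepsilon_t < \frac{1}{2}$ for all other $t$, and $\varepsilon_t$ tends to $\frac{1}{2}$.

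\begin{theorem} \label{main}
Let $t \geq 2$ be an integer and let $r > 2+\frac{2}{2t-1}$ be rational.\\
1) If $r \leq 2+\frac{2}{t-\varepsilon_t}$, then there is a connected simple $(2t+1)$-regular class 1 graph $G$ with $F_c(G) = r$.\\
2) If $r \leq 5$, then there is a connected simple $(2t+1)$-regular class 2 graph $G$ with $F_c(G) = r$.
\end{theorem}

Let $\Psi(2t+1)$ be the supremum of $F_c(G)$ over all $(2t+1)$-regular class 1 graphs $G$.
Theorem \ref{upper} is used only for the upper bound in the next statement.

\begin{corollary} \label{cor}
1) Problem \ref{problem} has a positive answer for every $t \geq 2$.\\
2) Conjecture \ref{conj} is false for every $t \notin \{1,2,4\}$.\\
3) $2+\frac{2}{t-\varepsilon_t} \leq \Psi(2t+1) \leq 2+\frac{2}{t-1/2}$ for $t \geq 2$. Hence
\[ \Psi(2t+1) = 2+\frac{2}{t}+\frac{1}{t^2}+O(t^{-9/4}). \]
\end{corollary}

Part 2 adds the cases $t = 3,5,7,9,11$ to those of \cite{LLW}. Part 3 shows that the constant $\frac{1}{2}$ in Theorem \ref{upper}
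cannot be replaced by a smaller one, even for class 1 graphs.

In Section \ref{sec_regular} we show that every graph with circular flow number above the threshold of Theorem \ref{Steffen} can be made regular without changing that number.
Section \ref{sec_class1} contains the construction of the class 1 graphs. In Section \ref{sec_last} we apply the method to Jaeger's conjecture
and state what remains open.

\section{Regular graphs with a prescribed circular flow number} \label{sec_regular}

Throughout, $t \geq 2$ is an integer and $d = 2t+1$.

Fix an orientation of a graph $G$ and let $x : E(G) \to [-1,1]$. We regard $x(e)$ as an amount sent along $e$, where a negative amount
travels against the orientation. The {\em excess} $w_x(v)$ is the net amount leaving $v$.
For $\beta > 1$ we call $x$ a {\em $\beta$-current} if for every vertex $v$
\begin{equation} \label{current}
w_x(v) = k_v \beta \quad \mbox{for an integer } k_v \equiv d_G(v) \bmod 2.
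\end{equation}
By the max-flow min-cut theorem, the functions $w_x$ are exactly the balanced valuations of $G$, that is, the functions $w$ with
$|\sum_{v \in X} w(v)| \leq |\partial_G(X)|$ for all $X \subseteq V(G)$. Thus Jaeger's theorem on balanced valuations reads as follows.

\begin{theorem}[\cite{Jaeger}] \label{Jaeger}
Let $r > 2$. A graph has a nowhere-zero $r$-flow if and only if it has an $\frac{r}{r-2}$-current.
\end{theorem}

For a bridgeless graph $G$ with $F_c(G) > 2$ define $\beta(G)$ by
\[ F_c(G) = 2 + \frac{2}{\beta(G)-1}. \]
Then $G$ has a $\beta$-current if and only if $\beta \leq \beta(G)$. The flow numbers $2+\frac{2}{2t-1}$, $2+\frac{2}{t}$, $4$ and $5$
correspond to $\beta = 2t$, $t+1$, $2$ and $\frac{5}{3}$, respectively.

A {\em parity $d$-coloring} of $G$ is a coloring of the edges with $d$ colors such that at every vertex $v$ the number of edges of each color
is congruent to $d_G(v)$ modulo 2. Colorings of this kind are also used in \cite{MS}. On a $d$-regular graph they are exactly the proper
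$d$-edge-colorings. Currents and parity colorings are both preserved when vertices are identified.

A {\em connector} is obtained from $K_{d,d}$, with sides $\{a_1,\dots,a_d\}$ and $\{b_1,\dots,b_d\}$, by deleting $a_1b_1$ and $a_2b_2$
and attaching a dangling edge to each of $a_1,b_1,a_2,b_2$. The dangling edges at $a_i$ and $b_i$ form the {\em $i$-th pair}.
Dangling edges count towards degrees and excesses.

\begin{lemma} \label{connector}
1) For any two colors $\gamma_1,\gamma_2$, equal or not, a connector has a proper $d$-edge-coloring in which both edges of the $i$-th pair have color $\gamma_i$ $(i=1,2)$.\\
2) Let $1 < \beta < 2t$. There is $\lambda > 0$ with the following property. If $1 \geq \xi_i \geq \xi_i' \geq -1$ for $i = 1,2$ and
$\xi_1+\xi_1' = -(\xi_2+\xi_2') = \rho \in [0,\lambda]$, then a connector has a $\beta$-current in which the amounts entering through the
dangling edges at $b_i$ and $a_i$ are $\xi_i$ and $\xi_i'$, respectively.
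\end{lemma}

{\bf Proof.} 1) Color $a_ib_j$ with $i-j$ modulo $d$ if $\gamma_1 = \gamma_2$, and with $i+j$ modulo $d$ otherwise.
Give the $i$-th pair the color of $a_ib_i$, and rename the colors.

2) Let $\eta = 1-\frac{\beta}{2t} \in (0,1)$ and $\lambda = 2\min\{\eta,1-\eta\}$. Put $x_i = \frac{1}{2}(\xi_i-\xi_i') \in [0,1]$.
Let $M$ be the doubly stochastic $d \times d$ matrix which has the block
$\left(\begin{smallmatrix} 1-x_i & x_i \\ x_i & 1-x_i \end{smallmatrix}\right)$ on the indices $\{i,i+2\}$ for $i=1,2$,
and which agrees with the identity matrix elsewhere.
In $K_{d,d}$ send $1-M_{ii}$ from $a_i$ to $b_i$, and send $1-M_{ij}-\eta$ from $a_i$ to $b_j$ for $i \neq j$.
Every $a_i$ has excess $d-1-2t\eta = \beta$, and every $b_j$ has excess $-\beta$.
This gives a $\beta$-current of the connector in which $x_i$ enters at $b_i$ and $-x_i$ enters at $a_i$ $(i = 1,2)$.

Now let an additional $\frac{\rho}{2}$ enter at each of $a_1$ and $b_1$, send these amounts along $a_1b_2$ and $b_1a_2$, and let them leave at $b_2$ and $a_2$.
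The previous values on these two edges lie in $[-\eta,1-\eta]$, so the new ones lie in $[-1,1]$. \hfill $\square$

\begin{theorem} \label{transfer}
Let $G$ be a bridgeless graph with $F_c(G) > 2+\frac{2}{2t-1}$. There is a connected simple $d$-regular graph $G^*$ with $F_c(G^*) = F_c(G)$
which is class 1 if and only if $G$ has a parity $d$-coloring.
\end{theorem}

{\bf Proof.} We may assume that $G$ is connected. Otherwise choose a vertex in each component and identify these vertices.
This changes neither $F_c(G)$ nor the existence of a parity $d$-coloring, since the condition at one vertex of a component follows from the conditions at its other vertices.
Let $\beta = \beta(G) < 2t$. Fix a $\beta$-current of $G$, and a parity $d$-coloring if there is one. We replace the vertices of $G$ one at a time.

Delete $v$, and keep its edges as dangling edges with their values and colors. Add $|k_v|+2$ new vertices, and give them signs $\sigma = \pm 1$ with sum $k_v$.
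Each new vertex receives $d$ dangling edges, one of each color, and sends $\sigma\beta/d$ along each of them.
The amounts sent towards the free ends of all dangling edges sum to $-k_v\beta + k_v\beta = 0$.

The number of dangling edges is even. In the colored case, so is the number of dangling edges of each color.
Join them in pairs, respecting the colors in the colored case, and call the resulting edges {\em strands}.
If the two halves of a strand $S$ carry $\xi$ and $\xi'$ towards each other, put $s(S) = \xi+\xi'$.
Since $\sum_S s(S) = 0$, there is a finite list of triples $(S,S',\rho)$ with $S \neq S'$ and $0 \leq \rho \leq \lambda$ such that
\begin{itemize}
\item $\rho > 0$ only if $s(S) > 0 > s(S')$,
\item for each strand $S$, the numbers $\rho$ of the triples containing $S$ sum to $|s(S)|$,
\item any two strands occur together in a triple (possibly with $\rho = 0$).
\end{itemize}
For each triple take a connector, cut $S$ and $S'$ at new points, and insert the first pair into $S$ and the second pair into $S'$.
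Let the amount sent along $S$ decrease by $\rho$ at this connector, and let the amount sent along $S'$ increase by $\rho$.
Along each strand the amount then changes monotonically from $\xi$ to $-\xi'$, so it stays in $[-1,1]$.
We attach the two edges of each pair in the order required by Lemma \ref{connector}.2.
By that lemma the current and the coloring extend to the connectors.

Let $G^*$ be the graph obtained when all vertices of $G$ have been replaced. It is $d$-regular and has a $\beta$-current,
and it is class 1 if $G$ has a parity $d$-coloring. The vertices replacing $v$ induce a connected graph, so $G^*$ is connected.
Every edge outside the connectors joins a vertex of some connector to a vertex not in that connector, and each vertex of a connector is incident with at most one such edge.
Hence $G^*$ is simple. Finally, $G$ is obtained from $G^*$ by identifying vertices. Thus $\beta(G^*) \leq \beta$, and $G$ has a
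parity $d$-coloring if $G^*$ is class 1. \hfill $\square$

\bigskip

{\bf Proof of Theorem \ref{main}.2.} By Theorems \ref{PZ} and \ref{MS} there are a graph $G_1$ with $F_c(G_1) = r$ and a $d$-regular
class 2 graph $G_2$ with $F_c(G_2) \leq r$. Their disjoint union has circular flow number $r$ and no parity $d$-coloring.
Apply Theorem \ref{transfer}. \hfill $\square$

\section{Circular flow numbers of class 1 graphs} \label{sec_class1}

Let $\B_t$ be the set of all numbers $\beta(G)$, where $G$ is a graph, not necessarily regular, with a parity $(2t+1)$-coloring.
Merging three colors into one shows that $\B_{t+1} \subseteq \B_t$. By Theorem \ref{transfer}, the following result implies Theorem \ref{main}.1.

\begin{theorem} \label{spectrum}
For $t \geq 2$, the set $\B_t$ contains every rational number $\beta \geq t+1-\varepsilon_t$.
\end{theorem}

We work with two-terminal networks, a standard tool for circular flows, see \cite{EMT,Pan_Zhu}. Fix a rational number $\beta > t$.
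Consider a graph $N$ with two terminals $z,z'$, both of degree $m$, where $1 \leq m \leq t$.
For currents and parity colorings of $N$ we impose conditions only at the inner vertices, that is, the vertices other than $z,z'$.
The {\em value} of a current $x$ is $w_x(z)$. For a $\beta'$-current with $\beta' > t$, the sum $\sum k_v$ over the inner vertices is even, and
$\beta' |\sum k_v| = |w_x(z)+w_x(z')| \leq 2t$. Therefore
\begin{equation} \label{zero}
\sum k_v = 0 \quad \mbox{and} \quad w_x(z') = -w_x(z).
\end{equation}
For a rational number $c > 0$ we call $N$ an {\em $(m,c)$-network} if
\begin{itemize}
\item[(N1)] $N$ has a parity $d$-coloring in which the same $m$ distinct colors appear at $z$ and at $z'$,
\item[(N2)] for all $\beta' \geq \beta$, every $\beta'$-current of $N$ has its value in $[-c,c]$,
\item[(N3)] every number in $[-c,c]$ is the value of a $\beta$-current of $N$.
\end{itemize}
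By renaming colors, the set of $m$ colors in (N1) can be prescribed. Clearly $c \leq m$, and $t$ parallel edges form a $(t,t)$-network.
If $m < t$, then adding an edge $zz'$ to an $(m,c)$-network gives an $(m+1,c+1)$-network.

The proof has three steps. We first construct $(t,c)$-networks with $c \leq \beta-1$. We then turn them into networks which transmit
less than one unit, and finally we substitute such networks for the edges of the graphs of Theorem \ref{PZ}.

Put $g = 2\lceil t/3 \rceil$, so that $\frac{2t}{3} \leq g \leq t$.
Let $H$ be a graph with $2h$ vertices, all of odd degree, with $hd-t$ edges and with $\chi'(H) \leq d$.
Let $N(H)$ be obtained by adding $z$ and $z'$ and joining each $v \in V(H)$ to each of them by $p_v = \frac{1}{2}(d-d_H(v))$ edges.
The inner vertices have degree $d$, and the terminals have degree $\sum p_v = t$.

\begin{lemma} \label{link}
Suppose that $|\partial_H(P)| \leq b$ for every set $P$ of $h$ vertices of $H$, and that $N(H)$ has a $(t+1)$-current of value at least $g$.
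If $\frac{b+t+1}{h+1} \leq \beta \leq t+1$, then $N(H)$ is a $(t,c)$-network for some $c$ with $g \leq c \leq \beta-1$.
\end{lemma}

{\bf Proof.} By switching colors on Kempe paths, we find a proper $d$-edge-coloring of $H$ whose color classes differ in size by at most one \cite{McD}.
Then $t$ colors miss exactly two vertices each, and the other colors miss none. The $t$ missed pairs form a graph in which $v$ has degree $2p_v$.
Orient it so that $v$ has indegree and outdegree $p_v$. If the pair missed by a color is directed from $u$ to $v$, give this color to one edge $zu$ and one edge $vz'$.
This proves (N1).

Let $x_0$ send one unit along every edge $zv$ and every edge $vz'$, and nothing along $E(H)$. It has value $t$, and all inner excesses are 0.
If $x$ is a $\beta'$-current with $\beta' \geq \beta$, then $\frac{\beta}{\beta'}x + (1-\frac{\beta}{\beta'})x_0$ is a $\beta$-current whose value is
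at least that of $x$. In particular there is a $\beta$-current of value at least $g$.
Let $c \geq g$ be the largest value of a $\beta$-current. It exists and is rational, because the $\beta$-currents form a finite union of rational polytopes.
Since the negative of a current is a current, (N2) follows.

Let $x$ be a $\beta$-current of value $c$. The automorphism that exchanges $z$ and $z'$ turns $x$ into a current of value $-c$ with the same numbers $k_v$.
Convex combinations of these two currents give (N3).

As $3\beta > d$, all $k_v$ are $\pm 1$. By (\ref{zero}), the set $P = \{v : k_v = 1\}$ has $h$ elements.
At most $b+t$ edges leave $P \cup \{z\}$. Hence $c + h\beta \leq b+t$, which gives $c \leq \beta-1$. \hfill $\square$

\bigskip

The first of the two graphs in the next proof is a variant of the complete graph with additional triangles used in \cite{HLWZ}.
The second one is responsible for the constant $\frac{1}{2}$. Its point is that a spanning star has the same number of edges in every bisection,
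while a cut contains little more than half of the edges of a large clique.

\begin{proposition} \label{stiff}
If $t+1-\varepsilon_t \leq \beta \leq t+1$, then there is a $(t,c)$-network with $g \leq c \leq \beta-1$.
\end{proposition}

{\bf Proof.} In both cases we verify the hypotheses of Lemma \ref{link}.

{\em Case 1: $\varepsilon_t = \frac{t-g}{t+1}$.}
Partition the vertices of $K_{2t}$ into sets $A$ and $B$ of size $t$. Let $Y$ consist of $\lceil t/3 \rceil$ disjoint circuits of length 2 or 3 which cover $A$,
and let $H$ be obtained by adding the edges of $Y$ to $K_{2t}$. Then $h = t$, all degrees are odd, and $|E(H)| = 2t^2 = hd-t$.
Let $F$ be a 1-factor of $K_{2t}$ which matches $A$ with $B$. Since $K_{2t}-F$ is $(2t-2)$-edge-colorable and $Y \cup F$ is 3-edge-colorable,
$\chi'(H) \leq d$. A cut contains at most two edges of each circuit of $Y$. So we can take $b = t^2+g$, and $\frac{b+t+1}{h+1} = t+1-\varepsilon_t$.

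It remains to find the current. Note that $p_v = 1$ on $B$ and $p_v = 0$ on $A$. Choose a set $P$ of $t$ vertices which splits every circuit of $Y$, and send one unit
out of $P$ along every edge of $\partial_H(P)$. Each vertex of $P$ now has excess $t+j$ for some $j \in \{0,1,2\}$, and $j = 0$ exactly on $P \cap B$.
Let $n_j$ be the number of vertices of $P$ with excess $t+j$. From $n_0+n_1+n_2 = t$ and $n_1+2n_2 = g$ we get $n_0-n_2 = t-g \geq 0$.
Match the $n_2$ vertices of excess $t+2$ with distinct vertices of $P \cap B$, and let each of them receive one unit from its partner.
Let each of the other $t-g$ vertices of $P \cap B$ send one unit to $z'$. Now all vertices of $P$ have excess $t+1$.
Treat $V(H)-P$ in the same way with reversed directions, so that $t-g$ vertices of $B-P$ receive one unit from $z$.
Send one unit from $z$ to $z'$ through each of the $t-2(t-g)$ vertices of $B$ whose terminal edges are still unused.
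We obtain a $(t+1)$-current of value $g$.

{\em Case 2: $\varepsilon_t = \frac{1}{2}-2t^{-1/4} > \frac{t-g}{t+1}$.}
Then $t > 256$. Hence $\frac{t-g}{t+1} \geq \frac{t-4}{3t+3} > \frac{1}{4}$, and so $t > 4096$.
Let $q$ be the largest integer with $q \equiv 1 \bmod 4$ and $2q^4 \leq t$. Then $q \geq 5$ and
\begin{equation} \label{q}
t^{1/4} < 2^{1/4}(q+4) \leq 4q-8.
\end{equation}
Put $h = \binom{q}{2}$ and $n = 2h$. Then $h$ is even and $t \geq 2n^2$. Write
\[ t = \mu h + j \quad \mbox{with} \quad \mu \equiv t+1 \bmod 2 \quad \mbox{and} \quad 0 \leq j < n. \]
Then $\mu+j$ is odd and $\mu > 4n-2$. In a set of $n$ vertices choose subsets $J$ and $K$ with $|J| = j$ and $|K| = q$.
Let $H$ be the graph in which any two vertices $u,v$ are joined by $\mu + |\{u,v\} \cap J|$ edges, and by one more edge if $u,v \in K$.
Thus $H$ is the edge-disjoint union of $\mu$ copies of $K_n$, of $j$ spanning stars, and of one $K_q$.

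The degree of $v$ is $\mu(n-1)+j$, increased by $n-2$ if $v \in J$ and by $q-1$ if $v \in K$. So it is odd. Further,
$|E(H)| = (\mu h+j)(n-1)+h = hd-t$. All multiplicities are at most $\mu+3$, and therefore
\[ \chi'(H) \leq (\mu+3)(n-1) = d-(\mu+2j+4-3n) < d-n. \]
In particular $p_v \geq h$ for all $v$. We can take $b = \mu h^2 + jh + \frac{q^2-1}{4} = th+\frac{q^2-1}{4}$. With (\ref{q}) this gives
\[ \frac{b+t+1}{h+1} = t+\frac{1}{2}+\frac{q+1}{2(q^2-q+2)} < t+\frac{1}{2}+\frac{1}{2q-4} \leq t+1-\varepsilon_t. \]
For the current, take any set $P$ of $h$ vertices, and send $\mu$ units from each vertex of $P$ to each vertex of $V(H)-P$.
Let each vertex of $P$ send $\frac{j+1}{2}$ to each terminal, and let each vertex of $V(H)-P$ receive $\frac{j+1}{2}$ from each terminal.
For this we need only $h$ of the $p_v$ edges between $v$ and each terminal. On the other edges send $p_v-h$ units from $z$ through $v$ to $z'$.
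This is a $(t+1)$-current of value $t-2h^2 \geq \frac{3t}{4} \geq g$. \hfill $\square$

\bigskip

In \cite{HLWZ}, networks are placed on the rim of an odd wheel in order to exclude a flow. We cut the rim open and let part of it pass through the hub.

\begin{lemma} \label{wheel}
Suppose that there is a $(t,c)$-network and that $a = \beta-1-c$ satisfies $0 \leq a \leq \min\{c,t-1\}$. Let $i = \lceil a \rceil$.
If $a = i$, then $\beta \in \B_t$. If $a < i$, then there is a $(t-i,i-a)$-network.
\end{lemma}

{\bf Proof.} Take vertices $v_0,\dots,v_{d+1},u,z,z'$. For $0 \leq j \leq d$ add a copy $L_j$ of the given network with terminals $v_j$ and $v_{j+1}$, in this order.
Join $u$ to each of $v_1,\dots,v_d$ by one edge, and to each of $v_0,v_{d+1}$ by $i$ edges.
Join $z$ to $v_0$, and $z'$ to $v_{d+1}$, by $t-i$ edges. Call this graph $N$.

Color $L_j$ so that the colors at its terminals are $jt+1,\dots,jt+t$ modulo $d$. For $1 \leq j \leq d$ the only color missing at $v_j$ is $(j-1)t$,
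and we give it to $uv_j$. These $d$ colors are distinct, since $t$ and $d$ are coprime. Both $L_0$ and $L_d$ have the terminal colors $1,\dots,t$.
At $v_0$ and at $v_{d+1}$ use $1,\dots,t-i$ on the edges to $z$ or $z'$, and $t-i+1,\dots,t$ on the edges to $u$. Thus $N$ satisfies (N1).

Let $\beta' \geq \beta$ be such that $a' = \beta'-1-c > 0$, and consider a $\beta'$-current of $N$ of value $f$. We claim that
\begin{equation} \label{narrow}
|f| \leq i-a'.
\end{equation}
Let $y_j \in [-c,c]$ be the value of the restriction to $L_j$. For $1 \leq j \leq d$ the degree of $v_j$ is odd, so $|y_j-y_{j-1}| \geq \beta'-1 = c+a'$.
Hence $y_{j-1}$ and $y_j$ have opposite signs and absolute value at least $a'$. Since $d$ is odd, after negating the current if necessary
we have $y_0 \geq a'$ and $y_d \leq -a'$. The vertices $v_0$ and $v_{d+1}$ have even degree $2t < 2\beta'$, so their excess is 0.
Thus $|f-y_0| \leq i$ and $|f-y_d| \leq i$, and (\ref{narrow}) follows.

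Conversely, let $|f| \leq i-a$. For $0 \leq j \leq t$ put
\[ y_{2j} = a+\frac{j(c-a)}{t} \in [a,c], \qquad y_{2j+1} = y_{2j}-(\beta-1) \in [-c,-a]. \]
Give each $L_j$ a $\beta$-current of value $y_j$. As $0 \leq c-a \leq t$, we have $(-1)^j(y_j-y_{j-1}) \in [\beta-1,\beta]$ for $1 \leq j \leq d$.
So the edge $uv_j$ can be given a value for which $v_j$ has excess $(-1)^j\beta$.
Send $f$ from $z$ to $v_0$ and from $v_{d+1}$ to $z'$, which is possible as $|f| < 1 \leq t-i$.
Since $y_0 = a$, $y_d = -a$ and $|f \pm a| \leq i$, the edges to $u$ can be given values for which $v_0$ and $v_{d+1}$ have excess 0.
All excesses sum to 0, so $u$, which has odd degree, has excess $\beta$. Hence $N$ has a $\beta$-current of value $f$.

If $a < i$, then $a > 0$, and we have shown that $N$ is a $(t-i,i-a)$-network. If $a = i$, identify $z$ with $z'$.
The resulting graph has a parity $d$-coloring and a $\beta$-current, and by (\ref{narrow}) it has no $\beta'$-current with $\beta' > \beta$. \hfill $\square$

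\bigskip

The coloring and the alternation of signs in this proof already give small counterexamples to Conjecture \ref{conj}. For instance, let $t=3$ and let $H$ be $K_6$ with one triangle doubled.
Replace each rim edge of the wheel with seven spokes by $N(H)$. The result is a 7-regular class 1 graph on 50 vertices which has no $\beta'$-current with $\beta' > \frac{15}{4}$.
Its circular flow number is therefore at least $\frac{30}{11} > \frac{8}{3}$.

\begin{lemma} \label{substitution}
Suppose that there is an $(m,c)$-network with $m$ odd. Then $\beta \in \B_t$ in each of the following cases.\\
1) $m = 1$ and $\beta/c \in \B_t$.\\
2) $3m \geq d$ and $\beta/c \geq 2$.\\
3) $t = m = 3$ and $\beta/c \geq \frac{5}{3}$.
\end{lemma}

{\bf Proof.} We first find a graph $G_0$ with $\beta(G_0) = \beta/c$, and a set $C(e)$ of $m$ of the $d$ colors for each edge $e$, such that at every vertex $v$
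the number of edges whose set contains a given color is congruent to $d_{G_0}(v)$ modulo 2.
In case 1 this is the hypothesis. In the other cases $G_0$ exists by Theorem \ref{PZ}, and we define the sets as follows.

In case 2 we have $F_c(G_0) \leq 4$, so $G_0$ has a nowhere-zero $\mathbb{Z}_2^2$-flow. Its three values form a parity 3-coloring.
Partition the $d$ colors into a set $C_0$ of size $\frac{3m-d}{2}$ and sets $C_1,C_2,C_3$ of size $\frac{d-m}{2}$.
Put $C(e) = C_0 \cup C_j$ if $e$ has the $j$-th value.

In case 3 take a nowhere-zero $\mathbb{Z}_2^3$-flow $\psi$ of $G_0$. Identify the colors with the seven nonzero linear forms on $\mathbb{Z}_2^3$,
and let $C(e)$ consist of the three forms that vanish at $\psi(e)$. At each vertex, the number of edges on which a given form does not vanish is even, as required.

Now let $G$ be obtained from $G_0$ by replacing each edge $e$ by a copy of the network, colored so that $C(e)$ is the set of its terminal colors.
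Since $m$ is odd, the degrees of the vertices of $G_0$ keep their parity. So $G$ has a parity $d$-coloring.
If $x$ is a $(\beta/c)$-current of $G_0$, then by (N3) and (\ref{zero}) we get a $\beta$-current of $G$ by giving the copy on $e$ a current of value $c\,x(e)$.
If $G$ had a $\beta'$-current with $\beta' > \beta$, then by (N2) and (\ref{zero}) the values on the copies, divided by $c$, would form a $(\beta'/c)$-current of $G_0$.
This is impossible, and hence $\beta(G) = \beta$. \hfill $\square$

\bigskip

{\bf Proof of Theorem \ref{spectrum}.} First let $t \geq 3$ and $t+1-\varepsilon_t \leq \beta < t+2$.
If $\beta \geq t+1$, then we apply Lemma \ref{wheel} to $t$ parallel edges, and $0 \leq a < 1$.
If $\beta < t+1$, then we apply it to the network of Proposition \ref{stiff}, and $0 \leq a < t-g \leq g \leq c$.
We are done if $a$ is an integer. Otherwise we obtain a $(t-i,i-a)$-network, to which we add an edge $zz'$ if $t-i$ is even.
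The result is an $(m,c')$-network with $m$ odd and $c' < 2$. Moreover $m \geq t-1$ if $\beta \geq t+1$, and $m \geq g+1$ if $\beta < t+1$, since $g$ is even.
For $t \geq 4$ it follows that $3m \geq d$ and $\beta/c' > 2$. For $t = 3$ it follows that $m = 3$ and $\beta/c' > \frac{15}{8}$.
So $\beta \in \B_t$ by Lemma \ref{substitution}.

Next let $t \geq 2$ and $\beta \geq t+2$. Put $s = \lfloor \beta \rfloor-1 \geq t+1$. By the first part, $\beta \in \B_s \subseteq \B_t$.

It remains to treat $t = 2$ and $3 \leq \beta < 4$. Apply Lemma \ref{wheel} to two parallel edges. It shows that $3 \in \B_2$, and for $\beta > 3$ it gives a
$(1,4-\beta)$-network. By Lemma \ref{substitution}.1 it suffices to prove that $\beta^* = \frac{\beta}{4-\beta}$ belongs to $\B_2$.
Since $\beta^*-3 \geq 4(\beta-3)$, finitely many such steps lead to a rational number that is at least 4, and this number belongs to $\B_2$. \hfill $\square$

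\section{Circular flow numbers of $(2t+1)$-graphs} \label{sec_last}

A modulo $(2p+1)$-orientation is an orientation in which indegree and outdegree are congruent modulo $2p+1$ at each vertex.
Jaeger conjectured that edge-connectivity $4p$ guarantees such an orientation. Han, Li, Wu and Zhang \cite{HLWZ} found $4p$-edge-connected counterexamples
for $p \geq 3$, and $(4p+1)$-edge-connected ones for $p \geq 5$. Jafari \cite{Jafari} proved that edge-connectivity $4p+2$ suffices.
Whether 17 suffices for $p = 4$ is listed as open in \cite[Section 7.1]{Naserasr}. A variation of the construction of \cite{HLWZ} and of
Section \ref{sec_class1} shows that it does not, so the exact threshold is 18.

\begin{theorem} \label{seventeen}
There is a 17-edge-connected 17-regular graph $G$ with $F_c(G) > 2+\frac{1}{4}$. In particular, $G$ has no modulo 9-orientation.
\end{theorem}

{\bf Proof.} Let $Q$ be obtained from $K_{16}$ by doubling two disjoint triangles and one edge $uv$ which is disjoint from both.
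Let $B$ be the set of the other eight vertices. Attach a left and a right dangling edge to each vertex of $B$.
For $j \in \mathbb{Z}_{17}$ take a vertex $z_j$ and three copies $Q_j^1,Q_j^2,Q_j^3$ of $Q$. Arrange them in a ring
\[ \dots,\ z_j,\ Q_j^1,\ Q_j^2,\ Q_j^3,\ z_{j+1},\ \dots \]
in which consecutive members are joined by eight edges, namely the left or right edges of the copies.
Add vertices $s_1,s_2,s_3$ and, for each $j$, the edges
\[ z_js_1, \quad u_j^1u_j^2, \quad v_j^1u_j^3, \quad v_j^2s_2, \quad v_j^3s_3. \]
The resulting graph $G$ is 17-regular.

Suppose that a minimum edge-cut has at most 16 edges. If it splits a copy of $Q$, then one side contains exactly one vertex of that copy, since $2 \cdot 14 > 16$.
This vertex has degree 17, so it is not alone on its side, and moving it to the other side gives a smaller cut. Hence no copy is split.
The cut must separate two members of the ring, because each $s_i$ has 17 neighbors on the ring. So it consists of exactly 16 ring edges.
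But then all $z_j$ are on the side of $s_1$ and all copies of $Q$ are on the side of $s_2$, and the cut contains $34 \cdot 8$ ring edges, a contradiction.
Thus $G$ is 17-edge-connected.

A modulo 9-orientation with the value 1 on each edge is a 9-current. So by Theorem \ref{Jaeger} it remains to show that $G$ has no 9-current.
Suppose that it has one. Every vertex has excess $\pm 9$. Only 18 edges leave a copy of $Q$, so its total excess is $0$ or $\pm 18$.
In the second case all 18 edges carry one unit, either all outwards or all inwards.

Consider a copy with total excess 0. Let $P$ be the set of its eight vertices of excess 9, and let $y$ be the net amount entering through its left edges.
At most $|B-P|$ of this enters outside $P$. The amount leaving $P$ is at most $64+4$ on the edges of $K_{16}$ and the two additional triangles,
and at most $|B \cap P|$ on the right edges. It is at most 2 on the additional edge $uv$ and the two outer edges at $u$ and $v$ together,
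since at most two of these three edges have exactly one end in $P$. Hence
\[ 72 + y - |B-P| \leq 64+4+|B \cap P|+2, \]
that is, $y \leq 6$. By symmetry, the net amounts on the left edges and on the right edges both lie in $[-6,6]$.

Therefore, if one of $Q_j^1,Q_j^2,Q_j^3$ has total excess $\pm 18$, then all three have, and their signs alternate.
Then $Q_j^1$ and $Q_j^3$ force opposite directions on the edge $v_j^1u_j^3$. So all copies have total excess 0.

Measure amounts in a fixed direction around the ring. The amounts before and after $z_j$ lie in $[-6,6]$ and differ by at least 8.
So they have opposite signs and absolute value at least 2. The amounts after $z_j$ and before $z_{j+1}$ differ by at most 2, because only two further edges leave
$Q_j^1 \cup Q_j^2 \cup Q_j^3$. So these have the same sign. Thus the sign changes exactly 17 times around the ring, which is impossible. \hfill $\square$

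\bigskip

Two questions remain open. First, we have not decided Conjecture \ref{conj} for $t = 2$ and $t = 4$.
Steffen \cite{Steffen_2015} conjectured the same bound for all $(2t+1)$-graphs with $t \geq 2$, and by Corollary \ref{cor} this too can hold only for these two values.
For 5-graphs it is equivalent to Tutte's 3-flow conjecture. For 9-graphs it implies Tutte's 5-flow conjecture, by Jaeger's observation
that a bridgeless cubic graph has a nowhere-zero 5-flow if the graph with tripled edges has a modulo 5-orientation.

\begin{problem}
Is $\Psi(5) = 3$, and is $\Psi(9) = \frac{5}{2}$?
\end{problem}

Second, Corollary \ref{cor} determines $\Psi(2t+1)$ only asymptotically, since the graphs in Case 2 of Proposition \ref{stiff} approach the bound of
Theorem \ref{upper} only as the degree grows.

\begin{problem}
Is $\Psi(2t+1) < 2+\frac{2}{t-1/2}$ for every $t \geq 2$?
\end{problem}

\end{document}
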